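\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\code}{\ensuremath{\mathsf{code}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}

\title{Short proofs of the subexponential bounds for small tree and path decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an $n$-vertex graph, the Minimum Size Tree Decomposition (MSTD) and Minimum Size Path Decomposition (MSPD) problems ask how few bags a tree or path decomposition of width at most $k$ can have. Bodlaender and Nederlof proved that for fixed $k$ both problems can be solved in $2^{O(n/\log n)}$ time, and that for $k\geq 39$ a $2^{o(n/\log n)}$ time algorithm would refute the Exponential Time Hypothesis. We give simpler proofs of both results. The algorithm evaluates one recurrence on vertex sets and makes no isomorphism tests. The lower bound is a reduction from 3-SAT that forces every bag to be full. It works for all $k\geq 7$, and with a small change for $k=6$; the best previous range was $k\geq 16$.
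\end{abstract}

\section{Introduction}

This paper is about minimizing the number of bags in a tree decomposition (MSTD) or a path decomposition (MSPD) whose width may not exceed a fixed integer $k$. We reprove the theorem of Bodlaender and Nederlof~\cite{BN} on these problems: both can be solved in $2^{O(n/\log n)}$ time (Theorem~\ref{thm:upper}), and for large enough $k$ neither can be solved in $2^{o(n/\log n)}$ time unless the Exponential Time Hypothesis (ETH) fails (Theorem~\ref{thm:lower}). The proofs use only three standard facts, which are listed in Section~\ref{sec:prelim}.

Both problems are NP-hard for each fixed $k\geq 4$. This was shown for MSPD by Dereniowski et al.~\cite{DKZ}, who also solve the case $k\leq 3$ in polynomial time, and for MSTD by Li et al.~\cite{LMNS}. The lower bound of~\cite{BN} is stated for $k\geq 39$, and passes through exact satisfiability, partition into triangles, 3-dimensional matching and a grouping problem on strings. Bodlaender and van der Zanden~\cite{BZ} found a shorter route, through their {\sc String Crafting} problem, that works for $k\geq 16$. Their lower bound and the algorithm of~\cite{BN} are the simplest earlier proofs that we know of.

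Our algorithm keeps the central idea of~\cite{BN}, which goes back to Bodlaender and van Rooij~\cite{BR}: after a bag is deleted, there are few large components and few kinds of small ones. In~\cite{BN}, the kinds are recognized with the canonization algorithm of Lokshtanov et al.~\cite{LPPS}, and are counted separately, using nice tree decompositions and Otter's enumeration of trees. We observe that canonical forms are not needed. It does no harm if isomorphic components get different descriptions, provided that the descriptions have linear length. So we describe a component by writing out an arbitrary tree decomposition of it. This one step replaces both the canonization and the enumeration, and what remains is the count of multisets of strings that is used in~\cite{BZ} for {\sc String Crafting}. Moreover, a subproblem is now a single vertex set, and one recurrence handles both paths and trees.

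Our lower bound, like those in~\cite{BN,BZ}, places short chains of cliques alongside a long one, and uses palindromes as names. From~\cite{BZ} we also take the filler strings and the idea of letting a variable block the clauses of its false literal. The difference is that the short strings must now match the long string \emph{exactly}, where the earlier proofs impose an inequality in each position. This simplifies both steps of the reduction. Any distinct palindromes of equal length can serve as names, and each literal needs only five names. In the graph, a count shows that every bag is full, and this alone determines the shape of the decomposition. Consecutive cliques can therefore share a single vertex, as in the NP-hardness proof of~\cite{DKZ}, which is why the width drops.

Refutations of the ETH were announced in October 2026; see~\cite{MIT} for an account. They would make every statement that assumes the ETH vacuously true, and we make no use of them. Theorem~\ref{thm:lower} is proved as an unconditional reduction, so it keeps its content under other hypotheses on 3-SAT.

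\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Throughout, $k$ is fixed, and hidden constants may depend on it. Logarithms are binary. The graph $G=(V,E)$ is simple and has $n\geq 1$ vertices. For $W\subseteq V$, let $N(W)$ be the set of vertices outside $W$ that have a neighbor in $W$, and let $N[W]=W\cup N(W)$. Components are identified with their vertex sets.

\paragraph{Tree and path decompositions.}
A \emph{tree decomposition} of $G$ is a tree with a \emph{bag} $X_i\subseteq V$ at each node $i$, such that each edge of $G$ lies in some bag, and the bags that contain any given vertex form a nonempty subtree. It is a \emph{path decomposition} if the tree is a path. Its \emph{width} is $\max_i|X_i|-1$, and its \emph{size} is the number of nodes. The \emph{treewidth} of $G$ is the least width of a tree decomposition. MSTD and MSPD ask for the least size of a tree or path decomposition of width at most $k$; the answer is $\infty$ if there is none.

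We use the following standard facts.
\begin{itemize}
\item[(F1)] In a tree decomposition, every clique of the graph lies in some bag. (Pairwise intersecting subtrees of a tree have a common node.)
\item[(F2)] For fixed $k$, one can find in polynomial time a tree decomposition of width at most $k$, or decide that there is none~\cite{ACP}.
\item[(F3)] If 3-SAT on formulas with $m$ clauses can be solved in $2^{o(m)}$ time, then the ETH fails~\cite{IPZ}.
\end{itemize}

The first lemma is a form of the folklore encoding of graphs of bounded treewidth by labeled trees.

\begin{lemma}\label{lem:code}
Let $G$ have treewidth at most $k$, and let $X\subseteq V$ with $|X|\leq k+1$. In polynomial time we can give each component $C$ of $G-X$ a binary string $\code_X(C)$ of length $O(|C|)$, such that if $\code_X(C)=\code_X(C')$, then there is an isomorphism from $G[X\cup C]$ to $G[X\cup C']$ that fixes every vertex of $X$.
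\end{lemma}

\begin{proof}
By (F2), find a rooted tree decomposition of $G[C]$ of width at most $k$. While some bag is a subset of its parent, contract it into its parent. Now each bag other than the root is the topmost bag of some vertex, so there are at most $|C|+1$ bags. Add $X$ to all of them. List the vertices of each bag, starting with those of $X$ in a fixed order.

Write the tree as a string of nested brackets. With each opening bracket, record the adjacency matrix of the bag, and which of its positions hold the same vertex as which positions of its parent. Bags have at most $2k+2$ vertices, so a fixed number of bits per bracket suffices. The result is $\code_X(C)$.

Gluing copies of the bags together as recorded gives back $G[X\cup C]$ up to isomorphism, because the bags of a vertex form a subtree and each edge lies in a bag. The vertices of $X$ are recovered, in order, as the first $|X|$ positions of the root.
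\end{proof}

\section{Computing decompositions with few bags}

\subsection{One recurrence for trees and paths}

We use a recurrence in the style of the usual dynamic programs for treewidth and pathwidth. Think of $W$ as the set of vertices that occur only in the part of the decomposition built so far.

\begin{definition}
Let $\tau(\emptyset)=0$. For $\emptyset\neq W\subseteq V$, let $\tau(W)$ be the least of the following values, or $\infty$ if there are none.
\begin{itemize}
\item {\bf Bag:} $1+\tau(U)$, where $U\subsetneq W$ and $|N[W]\setminus U|\leq k+1$.
\item {\bf Split:} $\tau(U)+\tau(W\setminus U)$, where $\emptyset\neq U\subsetneq W$ and no edge joins $U$ to $W\setminus U$.
\end{itemize}
Define $\pi(W)$ in the same way, but without the Split rule.
\end{definition}

\begin{lemma}\label{lem:rec}
The answer to MSTD is $\tau(V)$, and the answer to MSPD is $\pi(V)$.
\end{lemma}

\begin{proof}
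Take a rooted tree decomposition of width at most $k$. For a node $i$, let $s_i$ be the number of nodes in its subtree, and let $W_i$ be the set of vertices that occur only in this subtree. We show by induction that $\tau(W_i)\leq s_i$. The sets $W_j$ of the children $j$ of $i$ are disjoint, and no edge joins two of them. By Split, their union $U$ has $\tau(U)\leq s_i-1$. Each vertex of $N[W_i]$ occurs in the subtree of $i$. If it is not in $X_i$, then it is confined to the subtree of one child, and so it is in $U$. Thus $N[W_i]\setminus U\subseteq X_i$. Either $U=W_i$ or the Bag rule applies, and in both cases $\tau(W_i)\leq s_i$. At the root, this says that $\tau(V)$ is at most the size of the decomposition. For a path rooted at one end, Split is not used, so the same holds for $\pi(V)$.

Conversely, let $\tau(W)$ be finite. We construct by induction a tree decomposition of $G[N[W]]$ that consists of the root bag $N(W)$ and $\tau(W)$ further bags of at most $k+1$ vertices each. For $W=\emptyset$, the root suffices.
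\begin{itemize}
\item If the minimum is attained by Bag, take the decomposition for $U$, enlarge its root $N(U)$ to $B=N[W]\setminus U$, and put a new root $N(W)\subseteq B$ above it. The vertices added to the old root occur in no other old bag. Edges that meet $U$ were already covered, and the other edges lie in $B$.
\item If it is attained by Split, take the decompositions for $U$ and $W\setminus U$, and merge their roots into their union, which is $N(W)$. A vertex that occurs in both decompositions is in both roots. Edges that meet $W$ were already covered, and the other edges lie in $N(W)$.
\end{itemize}
For $W=V$ the root is empty, and contracting it into one of its children leaves $\tau(V)$ bags. Without Split, the construction gives a path with $\pi(V)$ bags.
\end{proof}

\subsection{The number of different subproblems}

Let $G$ have treewidth at most $k$, and fix the codes of Lemma~\ref{lem:code} for all sets $X$ of at most $k+1$ vertices. If $U$ is a union of components of $G-X$, let $M_X(U)$ be the multiset of the codes of these components.

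\begin{lemma}\label{lem:sym}
If $M_X(U)=M_X(U')$, then $|U|=|U'|$, $\tau(U)=\tau(U')$ and $\pi(U)=\pi(U')$.
\end{lemma}

\begin{proof}
Some permutation of the components of $G-X$ preserves codes and takes those in $U$ to those in $U'$. The corresponding isomorphisms from Lemma~\ref{lem:code} all fix $X$, so together they form an automorphism of $G$ that maps $U$ onto $U'$. By their definition, $\tau$ and $\pi$ are invariant under automorphisms.
\end{proof}

\begin{lemma}\label{lem:count}
The multiset $M_X(V\setminus X)$ has $2^{O(n/\log n)}$ sub-multisets.
\end{lemma}

\begin{proof}
There are fewer than $2\sqrt n$ binary strings of length at most $\frac12\log n$, and a sub-multiset contains each of them between $0$ and $n$ times. The codes have total length $O(n)$, so only $O(n/\log n)$ components have a longer code, and each of these is either taken or not. This gives at most $(n+1)^{2\sqrt n}\cdot 2^{O(n/\log n)}=2^{O(n/\log n)}$ choices.
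\end{proof}

\subsection{The algorithm and its analysis}

\begin{theorem}\label{thm:upper}
For every fixed $k$, both MSTD and MSPD have algorithms with running time $2^{O(n/\log n)}$.
\end{theorem}

\begin{proof}
If the treewidth of $G$ exceeds $k$, answer $\infty$. Otherwise, compute all the codes, and evaluate $\tau(V)$ or $\pi(V)$ recursively. Every set $W$ that arises has $|N(W)|\leq k+1$: this holds for $V$, the Bag rule has $N(U)\subseteq N[W]\setminus U$, and the Split rule has $N(U)\cup N(W\setminus U)=N(W)$.

In a call on $W\neq\emptyset$, let $X=N(W)$. Then $W$ is a union of components of $G-X$, and we call $(X,M_X(W))$ its \emph{key}. If a value has been stored under this key, return it. If not, compute the value as follows, and store it.
\begin{itemize}
\item For Bag, try every admissible $U$. There are $n^{O(1)}$ of them, as $|W\setminus U|\leq k+1$.
\item For Split, the admissible sets $U$ are the nonempty proper subsets of $W$ that are unions of components of $G-X$. Try just one $U$ for each possible multiset $M_X(U)$.
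\end{itemize}
By Lemma~\ref{lem:sym}, sets with the same key have the same value. By the same lemma, nothing is lost in Split, since $M_X(U)$ also determines $M_X(W\setminus U)$. So the algorithm is correct by Lemma~\ref{lem:rec}.

Recursive calls are made on smaller sets, and sets with the same key have the same size, so no key is evaluated twice. There are $n^{O(1)}$ sets $X$. By Lemma~\ref{lem:count}, there are therefore $2^{O(n/\log n)}$ keys, and each evaluation makes $2^{O(n/\log n)}$ calls. With the keys in a balanced search tree, the overhead per call is polynomial.
\end{proof}

\section{Lower bounds}

In this section we prove the following.

\begin{theorem}\label{thm:lower}
Fix $k\geq 7$. From a 3-SAT formula with $m$ clauses, we can construct in polynomial time a graph $G$ with $O(m\log m)$ vertices and an integer $L$, such that:
\begin{itemize}
\item if the formula is satisfiable, then $G$ has a path decomposition of width at most $k$ and size $L$;
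\item if not, then $G$ has no tree decomposition of width at most $k$ and size at most $L$.
\end{itemize}
Hence, unless the ETH fails, neither MSPD nor MSTD can be solved in $2^{o(n/\log n)}$ time for this $k$.
\end{theorem}

\subsection{An intermediate problem}

We use the following exact variant of {\sc String Crafting}~\cite{BZ}.

\begin{verse}
{\sc String Tiling}\\
{\bf Given:} A string $\vec s$ and a list of nonempty strings, called \emph{tiles}, such that each symbol occurs as often in $\vec s$ as in all tiles together.\\
{\bf Question:} Can we obtain $\vec s$ by concatenating all tiles in some order, if each tile may be reversed?
\end{verse}

The proof below comes down to choosing disjoint intervals, one from each of a number of lists. Problems of that kind are well known to be hard; compare rainbow matchings in paths~\cite{LP}.

\begin{lemma}\label{lem:tiling}
From a 3-SAT formula with $m$ clauses, we can construct in polynomial time an equivalent instance of {\sc String Tiling} over the alphabet $\{2,3\}$ with $|\vec s|=O(m\log m)$.
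\end{lemma}

\begin{proof}
We may assume that no clause is empty. As in Tovey~\cite{Tovey}, replace the $d$ occurrences of each variable by new variables $x_1,\ldots,x_d$, and make these equal by adding the clauses $\neg x_1\vee x_2,\ \ldots,\ \neg x_d\vee x_1$. There are now $v$ variables, where $m\leq v\leq 3m$, and $m+v\leq 2v$ clauses. Every literal lies in one or two clauses.

We first use a large alphabet, whose symbols are the variables, the clauses and $\bullet$. To a literal $x$ or $\neg x$ that lies in the clauses $C$ and $D$ (possibly $C=D$), associate the \emph{segment}
\[
  C\bullet x\bullet D .
\]
Let $\vec s$ be the concatenation of the $2v$ segments. Take a tile ${\bullet}\,x\,{\bullet}$ for each variable $x$, and a tile $C\,{\bullet}$ for each clause $C$. These tiles use $\bullet$ at most $4v$ times and every other symbol once, so they use no symbol more often than $\vec s$ does. Make up the difference with tiles of length one. Then a tiling exists exactly when the variable and clause tiles can be placed on $\vec s$ without overlap, because the short tiles will fill the rest.

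The tile of a variable $x$ fits only in the middle of the segment of $x$ or of $\neg x$. Regard the chosen literal as false and the other as true. The tile of a clause, reversed if necessary, fits only at an end of the segment of one of its literals, and each of its literals offers such an end. Two tiles placed in this way overlap exactly when one is a variable tile, the other is a clause tile, and they are in the same segment. So overlaps can be avoided if and only if some assignment gives each clause a true literal.

Finally, replace the $O(m)$ symbols by distinct palindromes over $\{2,3\}$ of a common length $\ell=O(\log m)$. For instance, write the number of the symbol with the two digits $2$ and $3$, and append the mirror image. The replacement commutes with reversal. All tile lengths become multiples of $\ell$, so a tiling can cut $\vec s$ only between two palindromes. Hence the answer is unchanged, and now $|\vec s|=10v\ell$.
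\end{proof}

\subsection{From tilings to MSPD and MSTD}

\paragraph{Construction.}
For integers $a_1,\ldots,a_r\geq 2$, a \emph{chain of type $a_1\cdots a_r$} is a union of $r$ cliques of sizes $a_1,\ldots,a_r$, in which consecutive cliques share exactly one vertex and all other pairs are disjoint. For example, the chain of type $232$ is a triangle with pendant edges at two of its corners.

Take an instance of {\sc String Tiling} over $\{2,3\}$, with $\vec s=s_1\cdots s_L$. Let $G$ be the disjoint union of
\begin{itemize}
\item the \emph{host}, a chain with cliques $H_1,\ldots,H_L$, where $|H_i|=k+1-s_i$, and
\item for each tile $\vec t$, a \emph{guest}, which is a chain of type $\vec t$.
\end{itemize}
By host cliques and guest cliques we mean the cliques that define these chains. The graph has at most $(k+1)L$ vertices.

\begin{lemma}\label{lem:graph}
Let $k\geq 7$. If there is a tiling, then $G$ has a path decomposition of width $k$ and size $L$. If $G$ has a tree decomposition of width at most $k$ and size at most $L$, then there is a tiling.
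\end{lemma}

\begin{proof}
Given a tiling, list the guest cliques in the order in which it puts the symbols of the tiles. This gives $Q_1,\ldots,Q_L$ with $|Q_i|=s_i$. The bags $H_i\cup Q_i$ have $k+1$ vertices and cover all edges, and each vertex lies in one bag or in two consecutive bags.

Now take a tree decomposition of width at most $k$ and size at most $L$. By (F1), every clique lies in a bag. Two host cliques together have at least $2(k-2)-1>k+1$ vertices, so they do not share a bag. Hence there are exactly $L$ bags, and we can number them so that $H_i\subseteq X_i$. Besides $H_i$, the bag $X_i$ has room for $s_i$ vertices.

A guest clique of size $3$ takes up all the room of a bag with $s_i=3$. There are as many such cliques as such bags, so they fill all of these bags. No guest clique contains another, so the guest cliques of size $2$ lie in the bags with $s_i=2$, and by the same count they fill all of those. Thus
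\[
  X_i=H_i\cup Q_i \quad\text{and}\quad |Q_i|=s_i \qquad (1\leq i\leq L),
\]
where $Q_1,\ldots,Q_L$ lists each guest clique once.

The vertex shared by two consecutive cliques of a chain therefore lies in exactly two bags, and these bags must be adjacent. Applied to the host, this shows that the tree is the path $X_1,\ldots,X_L$. Applied to a guest, it shows that its cliques occupy an interval of this path, in their own order or in reverse. On that interval, $\vec s$ spells the tile of the guest or its reverse. The intervals partition the path, so they form a tiling.
\end{proof}

Lemmas~\ref{lem:tiling} and~\ref{lem:graph} give the reduction claimed in Theorem~\ref{thm:lower}. Since $n=O(m\log m)$, we have $n/\log n=O(m)$. A $2^{o(n/\log n)}$ time algorithm for MSPD or MSTD would thus solve 3-SAT in $2^{o(m)}$ time, and the ETH would fail by (F3). This proves Theorem~\ref{thm:lower}.

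\paragraph{Width six.}
The assumption $k\geq 7$ served only to keep two host cliques out of one bag. For $k=6$, insert a $2$ before, between and after the digits of each palindrome in Lemma~\ref{lem:tiling}. The results are again distinct palindromes of equal length, and $\vec s$ no longer contains $33$. Host cliques have $4$ or $5$ vertices, and those with $4$ are pairwise disjoint. Any two host cliques then have at least $8>k+1$ vertices, so Theorem~\ref{thm:lower} also holds for $k=6$.

\section{Conclusions}

We have reproved both bounds of~\cite{BN}, and extended the lower bound to all $k\geq 6$. The widths $k=4$ and $k=5$, for which the problems are NP-hard, are not covered: there, two host cliques of our construction can share a bag.

The reduction has nearly linear size. By the transfer theorem in~\cite{MIT}, it therefore also excludes running time $2^{O(n^{1-\varepsilon})}$, for each $\varepsilon>0$ and $k\geq 6$, under the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH}. This hypothesis says that for no $\varepsilon>0$ can CNF formulas of length $N$ be decided in $O(2^{N^{1-\varepsilon}})$ time, and it is consistent with the announced refutations of the ETH. We do not know whether those refutations lead to a $2^{o(n/\log n)}$ time algorithm for MSTD or MSPD.

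\end{document}
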